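\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Exotic automorphisms of character varieties]{Covariants of $SL_2$ and exotic automorphisms of free group character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct conjugation equivariant morphisms $SL_2 \times SL_2 \to SL_2$ which are not word maps. We deduce that $\Out(F_r)$ has infinite index in the automorphism group of the ring of Fricke characters for every $r \geq 3$. The automorphism group of the complex character variety is not finitely generated, although it contains no algebraic group of positive dimension.
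\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r$ and $G = SL_2(\C)$. The functions $\tr w$, $w \in F_r$, on $G^r$ generate the ring $R_r$ of Fricke characters, and \[ X_r = \operatorname{Spec}(R_r \otimes \C) = G^r /\!/ G \] is the character variety of $F_r$. The group $\Out(F_r)$ acts on $R_r$, and Horowitz \cite{Horowitz} proved that this action is faithful for $r \geq 3$. A basic question is whether it accounts for all automorphisms, up to finite index. For $r=2$ the variety is an affine space, but the answer is positive for the automorphisms which preserve the trace of the commutator \cite{Horowitz} \cite{El-Huti}. For the fundamental group of a closed orientable surface of genus at least two, March\'e and Simon \cite{Marche-Simon} showed that the mapping classes form a subgroup of finite index in the automorphism group of the $SL_2$ character variety. We know of no earlier answer for free groups of rank $r \geq 3$.

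\subsection{The main results} Let $\Gamma_r \subset \Aut(R_r)$ be the group generated by $\Out(F_r)$ and by the sign changes of the $r$ matrices. We call an automorphism \emph{exotic} if it is not in $\Gamma_r$. We show that the question has a negative answer for all $r \geq 3$, over $\Z$ as well as over $\C$.

\begin{thm} \label{main} Let $r \geq 3$.
\begin{enumerate}
\item $\Gamma_r$ has infinite index in $\Aut(R_r)$.
\item The group $\Aut(X_r)$ is not finitely generated.
\item Every action of a connected algebraic group on $X_r$ is trivial.
\end{enumerate}
\end{thm}

By part (3) exotic automorphisms cannot be produced from one-parameter groups, as they can for $X_2 = \C^3$. Ours are Nielsen moves $(a,b,c) \mapsto (a,b,g(a,b)c)$ in which $g$ is not a word. Let $\calW_r$ be the group of conjugation equivariant morphisms $g: G^r \to G$ with $g(1,\ldots,1) = 1$, under pointwise multiplication. It contains $F_r$ as the subgroup of word maps.

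\begin{thm} \label{main-words} The group $\calW_2$ is free of infinite rank, and $F_2$ is a free factor. Some elements of $\calW_2 \setminus F_2$ are defined over $\Z$.
\end{thm}

Such an integral element gives a natural operation $SL_2(S)^2 \to SL_2(S)$ for all commutative rings $S$, and it restricts to an equivariant polynomial map $SU(2)^2 \to SU(2)$. All these results concern $SL_2$. We do not settle the corresponding questions for $SL_n$, $n \geq 3$ (see section \ref{sec:sln}).

\subsection{Summary of the proof} The construction imitates a familiar feature of Hecke correspondences: an integral matrix of determinant $d$ conjugates the principal congruence subgroup of level $d$ into $SL_2(\Z)$.

\subsubsection{Step 1: Congruence subgroups} We replace $M_2(\Z)$ by the ring of matrix valued covariants and $d$ by an invariant function. What we need is a nontrivial word which equals $1$ on a hypersurface $d=0$, together with a covariant $\gamma$ of determinant $d$. We find one such hypersurface over $\Z$, and a further one for each root of unity $\zeta \neq \pm 1$.

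\subsubsection{Step 2: A Schottky group} To see that the integral conjugates can fail to be words, we evaluate them on the generators of a Schottky group and locate a fixed point outside its limit set.

\subsubsection{Step 3: A normal form} After inverting all nonzero polynomials in $\tr a$ and $\tr b$, the ring of covariants becomes a free product of two quadratic fields. Cohn's description of the units in such a ring \cite{Cohn} and Kurosh's theorem then give theorem \ref{main-words}.

\subsubsection{Step 4: The character variety} A degree count shows that the Nielsen move attached to $g$ lies in $\Gamma_r$ only if $g$ is a word. Part (3) of theorem \ref{main} is independent of the other steps. It holds because the covariants define a nontrivial Brauer class on the smooth locus of $X_r$.

\section{Characters and covariants}

\subsection{Characters} The functions $\tr w$ generate the algebra $\C[G^r]^G$ \cite{Procesi}. Since they are defined over $\Q$, we have $R_r \otimes \C = \C[X_r]$, and we view $\Aut(R_r)$ as a subgroup of $\Aut(X_r)$. An element of $\Gamma_r$ carries each function $\tr w$ to a function of the form $\pm \tr w'$. We write $a,b,c$ for the first three generators of $F_r$ and for the corresponding projections $G^r \to G$.

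\subsection{Covariants} A \emph{covariant} is a morphism $G^r \to M_2(\C)$ which commutes with conjugation. The covariants form a ring $\calT_r$, generated by the words and their traces \cite{Procesi}. For $t \in \calT_r$ put $\bar t = \tr(t) - t$, so that $t \bar t = \det t$. The value of a covariant at $(1,\ldots,1)$ is scalar. Hence the equivariant morphisms $G^r \to G$ form the group $\{\pm 1\} \times \calW_r$. The map $F_r \to \calW_r$ is injective because $G$ contains free groups of every finite rank.

\subsection{The rank two case} \label{sec:rank-two} We use the following classical facts, for which we refer to \cite{Goldman}. Put \[ x = \tr a, \quad y = \tr b, \quad z = \tr ab, \quad \kappa(x,y,z) = x^2+y^2+z^2-xyz-4. \] The map $(x,y,z): G^2 \to \C^3$ is surjective and $R_2 = \Z[x,y,z]$. A pair has a common eigenvector if and only if $\kappa = 0$. If $\kappa \neq 0$, the matrices $1,a,b,ab$ are linearly independent. The relations \begin{equation} \label{relations} a^2 = xa-1, \quad b^2 = yb-1, \quad ab+ba = ya+xb+z-xy \end{equation} show that $\calT_2$ is a free $\C[x,y,z]$-module with basis $1,a,b,ab$. They also show that the $\Z[x,y,z]$-span $\calT_{\Z}$ of this basis is a subring which contains $F_2$ and is stable under $t \mapsto \bar t$.

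\section{Covariants which are not words}

\subsection{Conjugation by singular covariants} Both of our families arise from the following observation.

\begin{lem} \label{conjugation} Let $\gamma \in \calT_2$ with $d = \det \gamma \neq 0$. Let $w \in F_2$ be of the form $w = 1+dh$ with $h \in \calT_2$. Then \[ g = 1+\gamma h \bar \gamma \] belongs to $\calW_2$ and agrees with $\gamma w \gamma^{-1}$ wherever $d \neq 0$.
\end{lem}

\begin{proof} The last claim follows from $\gamma^{-1} = \bar\gamma/d$. Thus $\det g = 1$ and $\tr g = \tr w$ on a dense set, and so everywhere. The value $g(1,1)$ is a scalar matrix of trace $2$.
\end{proof}

\subsection{An integral family} Consider the covariant \[ \delta = b^{-1}a^{-1}-ab^{-1} = (ab)^{-1}(1-abab^{-1}) \in \calT_{\Z}. \] Since $\tr(abab^{-1}) = \tr(ab)\tr(ab^{-1}) - \tr(b^2) = z(xy-z)-y^2+2$, its determinant is \[ f = 2-\tr(abab^{-1}) = y^2+z^2-xyz. \] Put $u = a$ and $v = bab^{-1}$. These generate a free subgroup $H \subset F_2$ of rank two. Let $N$ be the normal closure in $F_2$ of the second derived subgroup of $H$.

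\begin{lem} \label{congruence} Every $w \in N$ satisfies $w - 1 \in f \calT_{\Z}$.
\end{lem}

\begin{proof} Consider a point of $G^2$ with $f = 0$. There $(\tr u, \tr v, \tr uv) = (x,x,2)$, and $\kappa(x,x,2) = 0$. So $u$ and $v$ have a common eigenvector, the image of $H$ is metabelian, and $w$ takes the value $1$. If moreover $x^2 \neq 4$, then $\kappa(x,y,z) = f+x^2-4 \neq 0$. Hence the four coefficients of $w-1$ in the basis $1,a,b,ab$ vanish on the subset $\{f = 0,\ x^2 \neq 4\}$ of $\C^3$. The polynomial $f$ is irreducible, since it is linear in $x$ with coprime coefficients. Therefore this subset is dense in $\{f=0\}$, and $f$ divides the four coefficients. The quotients lie in $\Z[x,y,z]$ because $f$ is monic in $z$.
\end{proof}

By lemmas \ref{conjugation} and \ref{congruence} we obtain a homomorphism \[ \theta: N \to \calW_2 \cap \calT_{\Z}, \qquad \theta(w) = \delta w \delta^{-1}. \]

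\begin{prop} \label{not-word} If the reduced form of $w \in N$ begins with $b^{-1}$, then $\theta(w) \notin F_2$.
\end{prop}

\begin{proof} We evaluate at the pair \[ A = \begin{pmatrix} 2 & 0 \\ 0 & 1/2 \end{pmatrix}, \qquad B = \begin{pmatrix} 2+i & 2 \\ 2 & 2-i \end{pmatrix}, \] acting on the Riemann sphere with coordinate $\xi$. Define four closed discs \begin{align*} D_{a^{-1}} &= \{ |\xi| \leq 1/2 \}, & D_{b^{-1}} &= \{ |2\xi+2-i| \leq 1 \}, \\ D_{a} &= \{ |\xi| \geq 2 \}, & D_{b} &= \{ |2\xi-2-i| \leq 1 \}. \end{align*} The discs $D_{b^{\pm 1}}$ have centres $\pm 1 + i/2$ and radius $1/2$. They are disjoint and lie in the part of the annulus $1/2<|\xi|<2$ where $\operatorname{Im} \xi \geq 0$. We have \[ A\xi = 4 \xi, \qquad 2 B\xi - 2 - i = -(2\xi+2-i)^{-1}. \] Thus each letter $s \in \{a^{\pm 1}, b^{\pm 1}\}$ maps the exterior of $D_{s^{-1}}$ onto the interior of $D_s$, and $A,B$ generate a Schottky group. By the ping-pong argument \cite{Maskit}, a reduced word with first letter $s$ evaluates to a loxodromic element whose attracting fixed point lies in $D_s$.

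A direct computation gives \[ \delta(A,B) = \tfrac{3}{2} \diag(-2+i,\ 2+i). \] This acts as the rotation $\xi \mapsto \omega \xi$ with $\omega = (-3+4i)/5$. Hence $\theta(w)(A,B)$ is loxodromic, with attracting fixed point in $\omega D_{b^{-1}}$. This disc has centre $(2-11i)/10$ and radius $1/2$. It lies in the part of the annulus where $\operatorname{Im} \xi < 0$, so it meets none of the four discs. Therefore $\theta(w)(A,B)$ is not in the group generated by $A$ and $B$.
\end{proof}

\begin{example} \label{example} Write $[s,t] = sts^{-1}t^{-1}$. The reduced form of the element $w_0 = [[u,v],[u^{-1},v^{-1}]]$ of $N$ begins and ends with $a$. Hence \[ g_0 = \theta(b^{-1} w_0 b) \] lies in $\calW_2 \cap \calT_{\Z}$ and is not a word. On $SU(2)^2$ the functions $x,y,z$ are real, so the values of $g_0$ there are real quaternions of norm one.
\end{example}

\subsection{A cyclotomic family} \label{sec:cyclotomic} Let $\zeta$ be a root of unity of order $m \geq 3$. The covariant $a - \zeta$ has determinant $d = -\zeta(x-\zeta-\zeta^{-1})$. Modulo $d$ the polynomial $T^2-xT+1$ equals $(T-\zeta)(T-\zeta^{-1})$, which divides $T^m-1$. By \eqref{relations} we get $a^m-1 \in d\calT_2$, and the same holds for $ba^mb^{-1}-1$. Lemma \ref{conjugation} yields an element \[ g_{\zeta} = (a-\zeta)\, b a^m b^{-1}\, (a-\zeta)^{-1} \in \calW_2. \] With $A$ as above and $B_0 = \left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ we find \begin{equation} \label{value} g_{\zeta}(A,B_0) = \begin{pmatrix} 2^m & e_{\zeta} \\ 0 & 2^{-m} \end{pmatrix}, \qquad e_{\zeta} = (2^{-m}-2^m)\,\frac{4-2\zeta}{1-2\zeta}. \end{equation}

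\begin{lem} \label{field} A finitely generated subfield of $\C$ contains $e_{\zeta}$ for only finitely many $\zeta$.
\end{lem}

\begin{proof} We have $\Q(e_{\zeta}) = \Q(\zeta)$. The algebraic numbers in a finitely generated field form a number field, and this has only finitely many roots of unity.
\end{proof}

\begin{cor} \label{not-fg} For $r \geq 2$ the group $\calW_r$ is not finitely generated.
\end{cor}

\begin{proof} Evaluation at $(A,B_0,1,\ldots,1)$ is a homomorphism $\calW_r \to G$. If $\calW_r$ were finitely generated, all matrix entries of its image would lie in a finitely generated field. This contradicts \eqref{value} and lemma \ref{field}.
\end{proof}

\section{The structure of $\calW_2$}

\subsection{A normal form} Put $K = \C(x,y)$ and $\calT_K = \calT_2 \otimes_{\C[x,y]} K$. The subalgebras $K[a]$ and $K[b]$ are fields, since $x^2-4$ and $y^2-4$ are not squares in $K$. Let \[ \mathbf{A} = K[a]^{\times}/K^{\times}, \qquad \mathbf{B} = K[b]^{\times}/K^{\times}. \] The next lemma is an instance of Cohn's results on free products of fields \cite{Cohn}. We include the short proof.

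\begin{lem} \label{normal-form} The natural map $\mathbf{A} * \mathbf{B} \to \calT_K^{\times}/K^{\times}$ is an isomorphism.
\end{lem}

\begin{proof} Put $p = a-x/2$, $q = b-y/2$ and $s = z-xy/2$. By \eqref{relations} we have $p^2, q^2 \in K$ and $pq+qp = s$. The elements $s^k, s^kp, s^kq, s^kpq$ for $k \geq 0$ form a $K$-basis of $\calT_K$. Let $\calF_d$ be the $K$-span of the $2d+1$ alternating words in $p,q$ of length at most $d$. It contains all products of at most $d$ factors $p,q$, hence $2d+1$ elements of this basis. So the alternating words form a basis too, and we define the degree by the filtration $\calF_d$. An alternating product of $d$ non-scalar elements of $K[p]$ and $K[q]$ has degree $d$. This proves injectivity.

For surjectivity let $g$ be a unit of degree $d \geq 1$. Its inverse has degree $e \geq 1$. Let $u_p, u_q$ be the alternating words of length $d$ ending in $p$ and $q$ respectively. Let $v_p, v_q$ be those of length $e$ beginning with $p$ and $q$. Write the leading terms of $g$ and $g^{-1}$ as $\alpha_p u_p+\alpha_q u_q$ and $\beta_p v_p+\beta_q v_q$. Then \[ 1 = gg^{-1} \equiv \alpha_p\beta_q\, u_pv_q + \alpha_q\beta_p\, u_qv_p \mod \calF_{d+e-1}. \] The two words on the right are distinct, so $\alpha_p\beta_q = \alpha_q\beta_p = 0$. Since $(\beta_p,\beta_q) \neq (0,0)$, one of $\alpha_p, \alpha_q$ vanishes. By symmetry assume $\alpha_q = 0$, and write $u_p = u'p$. Then \[ g = u'(\alpha_p p+\alpha') + g' \] with $\alpha' \in K$, where $g'$ involves only words of length at most $d-2$ and the word of length $d-1$ ending in $p$. (For $d=1$ we have $g'=0$.) Thus $g' K[p] \subset \calF_{d-1}$, and the unit $g(\alpha_p p+\alpha')^{-1}$ has degree less than $d$. We conclude by induction.
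\end{proof}

\subsection{Freeness} A scalar covariant of determinant one is $\pm 1$, and $-1 \notin \calW_2$. Therefore $\calW_2$ embeds into $\mathbf{A} * \mathbf{B}$.

\begin{lem} \label{stabilizers} For $t \in \calT_K^{\times}$ we have $\calW_2 \cap t\mathbf{A}t^{-1} \subset t \langle a \rangle t^{-1}$ and $\calW_2 \cap t\mathbf{B}t^{-1} \subset t \langle b \rangle t^{-1}$.
\end{lem}

\begin{proof} Let $g = t\alpha t^{-1} \in \calW_2$ with $\alpha \in K[a]^{\times}$. Then $\det \alpha = 1$, and $\tr \alpha = \tr g$ lies in $K \cap \C[x,y,z] = \C[x,y]$. So $\alpha$ and $\alpha^{-1}$ are integral over $\C[x,y]$. Identify $K[a]$ with $\C(\lambda,y)$ by $a \mapsto \lambda$, $x \mapsto \lambda+\lambda^{-1}$. The ring $\C[\lambda^{\pm 1},y]$ is integrally closed, hence $\alpha$ is a unit in it. This means $\alpha = \varepsilon a^k$ with $\varepsilon \in \C^{\times}$ and $k \in \Z$. Evaluating $\tr g = \varepsilon \tr a^k$ at $(1,1)$ gives $\varepsilon = 1$. The second inclusion follows by symmetry.
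\end{proof}

\begin{proof}[Proof of theorem \ref{main-words}] The group $\calW_2$ acts on the Bass--Serre tree of $\mathbf{A} * \mathbf{B}$ with trivial edge stabilizers. The quotient graph is bipartite, so it has a maximal subtree containing the image of the base edge. Lift this to a subtree containing the base edge. By Kurosh's theorem \cite[I.5]{Serre}, $\calW_2$ is the free product of a free group and the stabilizers of the vertices of the lift. By lemma \ref{stabilizers} these stabilizers are trivial or infinite cyclic, and those at the ends of the base edge are $\langle a \rangle$ and $\langle b \rangle$. Hence $\calW_2$ is free with free factor $F_2$. Its rank is infinite by corollary \ref{not-fg}. Example \ref{example} gives an element outside $F_2$ which is defined over $\Z$.
\end{proof}

A free factor contains all roots of its nontrivial elements, and $\calW_2$ is torsion free. So we get

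\begin{cor} \label{powers} If $g \in \calW_2 \setminus F_2$, then $g^k \notin F_2$ for all $k \neq 0$.
\end{cor}

\section{Exotic automorphisms}

In this section and the next we assume $r \geq 3$. For $g \in \calW_2$ the map \[ (a,b,c,a_4,\ldots,a_r) \mapsto (a,b,g(a,b)c,a_4,\ldots,a_r) \] is an equivariant automorphism of $G^r$. It induces an automorphism $\sigma_g$ of $X_r$, and $g \mapsto \sigma_g$ is a homomorphism. If $g \in \calT_{\Z}$, then $g$ and $g^{-1} = \bar g$ are $\Z[x,y,z]$-linear combinations of words. In that case $\sigma_g \in \Aut(R_r)$.

\begin{lem} \label{exotic} We have $\sigma_g \in \Gamma_r$ if and only if $g \in F_2$.
\end{lem}

\begin{proof} If $g \in F_2$, then $\sigma_g$ comes from an automorphism of $F_r$. Conversely let $\sigma_g \in \Gamma_r$. Then $\tr(gc) = \pm \tr w$ for some word $w$. Setting $a_4 = \cdots = a_r = 1$ we may assume $w \in F_3$, and evaluating at $(1,1,1)$ shows that the sign is $+$. The left side is odd in $c$, so $w$ is not conjugate into $F_2$. After cyclic reduction \[ w = c^{\epsilon_1} w_1 \cdots c^{\epsilon_k} w_k \] with $k \geq 1$, $\epsilon_j = \pm 1$ and $w_j \in F_2$, where $w_j \neq 1$ whenever $\epsilon_j \neq \epsilon_{j+1}$ (indices modulo $k$).

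Put $c = \diag(\mu,\mu^{-1})$ and index rows and columns by $+1,-1$. The coefficient of $\mu^k$ in $\tr w$ is the product of the matrix entries $(w_j)_{\epsilon_j,\epsilon_{j+1}}$. Each of them is a nonzero function on $G^2$. Indeed, a diagonal entry equals $1$ at $(1,1)$. If an off-diagonal entry of $w_j$ vanished identically, then by equivariance the values of $w_j$ would preserve every line, and this forces $w_j = 1$. As $G^2$ is irreducible, the product is nonzero.

But $\tr(gc)$ has degree at most one in $\mu$, so $k = 1$. Using $\tr w = \tr w^{-1}$ we obtain $\tr(gc) = \tr(w'c)$ for some $w' \in F_2$ and all $c \in G$. Since $G$ spans $M_2(\C)$, this gives $g = w'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} (1) and (2)] Let $g_0$ be as in example \ref{example}. By corollary \ref{powers} and lemma \ref{exotic}, the powers of $\sigma_{g_0} \in \Aut(R_r)$ lie in pairwise distinct cosets of $\Gamma_r$. This proves (1).

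The ring $R_r \otimes \Q$ gives $X_r$ the structure of a variety over $\Q$. If $\Aut(X_r)$ were finitely generated, all its elements would be defined over one finitely generated field $E \subset \C$. They would then map rational points to $E$-points. Take the character of $(A,B_0,C,1,\ldots,1)$, with $A,B_0$ as in section \ref{sec:cyclotomic} and $C = \left(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right)$. By \eqref{value}, the function $\tr c$ takes the value $2^m+2^{-m}+e_{\zeta}$ at its image under $\sigma_{g_{\zeta}}$. So $E$ contains every $e_{\zeta}$, contrary to lemma \ref{field}.
\end{proof}

\section{Connected groups of automorphisms}

\subsection{The generic quaternion algebra} Let $X_r^{irr} \subset X_r$ be the open set of irreducible characters. We need two known results.
\begin{itemize}
\item For $r \geq 3$ the set $X_r^{irr}$ is exactly the smooth locus of $X_r$ \cite{Florentino-Lawton}. In particular every automorphism preserves it.
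\item Over $X_r^{irr}$ the ring $\calT_r$ is an Azumaya algebra of degree two, with reduced trace $\tr$ and reduced norm $\det$ \cite{Artin} \cite{LeBruyn-Procesi}.
\end{itemize}
Let $L$ be the function field of $X_r$ and $D$ the generic fibre of $\calT_r$. The following lemma is the analogue for $SL_2$ of Amitsur's theorem on generic matrices.

\begin{lem} \label{division} $D$ is a division algebra.
\end{lem}

\begin{proof} Otherwise $\calT_r$ has trivial Brauer class on $X_r^{irr}$, because the Brauer group of a smooth variety injects into that of its function field. Setting all generators except $a,b$ equal to $1$, we see that $\calT_2$ splits over $\C(x,y,z)$. The elements $2a-x$ and $ab-ba$ anticommute and have squares $x^2-4$ and $\kappa$. So the quaternion symbol $(x^2-4,\kappa)$ is trivial. Its residue along the irreducible surface $\kappa = 0$ is the class of $x^2-4$ modulo squares. This surface is parametrized by \[ (x,y,z) = (\lambda+\lambda^{-1},\ \mu+\mu^{-1},\ \lambda\mu+\lambda^{-1}\mu^{-1}), \] so its rational functions are invariant under $(\lambda,\mu) \mapsto (\lambda^{-1},\mu^{-1})$. The square roots $\pm(\lambda-\lambda^{-1})$ of $x^2-4$ are not invariant. Hence the residue is nontrivial, a contradiction.
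\end{proof}

\subsection{One-parameter groups} An algebraic group acts locally finitely on $\C[X_r]$, and therefore through a linear quotient. A connected linear algebraic group is generated by subgroups isomorphic to $\mathbb{G}_m$ or $\mathbb{G}_a$. It suffices to treat these two groups.

\begin{proof}[Proof of theorem \ref{main} (3)] Let $\eta \in X_r^{irr}(L)$ be the generic point. Define \[ o: \operatorname{Spec} L[t^{\pm 1}] \to X_r^{irr} \] by $o(t) = t \cdot \eta$ for $\mathbb{G}_m$ and by $o(t) = (t-1) \cdot \eta$ for $\mathbb{G}_a$. Then $\mathcal{Q} = o^*\calT_r$ is an Azumaya algebra over $L[t^{\pm 1}]$ whose fibre at $t=1$ is $D$.

Suppose $\mathcal{Q}$ splits over $L((t))$. Then its class has trivial residue at every closed point of the affine line. By Faddeev's exact sequence \cite[Section 6.4]{Gille-Szamuely} such a class comes from $\Br(L)$, and specialization at $t=1$ identifies it with the class of $D$. Since $\Br(L) \to \Br(L((t)))$ is injective, $D$ splits. This contradicts lemma \ref{division}.

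Hence $\mathcal{Q} \otimes L((t))$ is a division algebra over a complete discretely valued field. In such an algebra an element of reduced norm one is integral, so its reduced trace is integral. Therefore $o^*(\tr w) \in L[[t]]$ for every $w \in F_r$. The same argument with $t^{-1}$ in place of $t$ gives $o^*(\tr w) \in L[[t^{-1}]]$. So the Laurent polynomial $o^*(\tr w)$ is constant, that is, $\tr w$ is invariant. These functions generate $\C[X_r]$, and the action is trivial.
\end{proof}

\section{The $SL_n$-case and a conjecture} \label{sec:sln}

In one variable there are no unexpected equivariant morphisms, for any $n$.

\begin{lem} Every conjugation equivariant morphism $g: SL_n(\C) \to SL_n(\C)$ with $g(1) = 1$ is a power map.
\end{lem}

\begin{proof} The diagonal torus $T$ is its own centralizer, so $g(T) \subset T$. A morphism of tori which preserves the identity is a homomorphism. This one commutes with the symmetric group, which acts absolutely irreducibly on the rational cocharacter space. So it is $t \mapsto t^k$ for some $k \in \Z$. The conjugates of $T$ are dense.
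\end{proof}

Lemma \ref{conjugation} remains valid for $SL_n$, with the adjugate matrix in place of $\bar \gamma$. However, we produced words which are trivial on a hypersurface by using two features of $SL_2$: one equation can force an element to have finite order, and one equation can force two elements to generate a solvable group. We have no replacement for these if $n \geq 3$. This suggests the following statement, which we cannot prove.

\begin{conj} For $n \geq 3$ every conjugation equivariant morphism $g: SL_n(\C)^r \to SL_n(\C)$ with $g(1,\ldots,1) = 1$ is a word map.
\end{conj}

\end{document}
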